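\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ebar}{\underline{E}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cdbar}{\operatorname{\underline{cd}}}
\newcommand{\gdbar}{\operatorname{\underline{gd}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wh}{\widehat}

\title{On the Bredon dimension of the Leary--Petrosyan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leary and Petrosyan constructed groups $N\rtimes Q$, with $Q$ finite and
$N$ of finite index in a right-angled Coxeter group $W$, whose Bredon
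cohomological dimension exceeds their virtual cohomological dimension.
We show that their main theorem is false as stated: it fails for both of
their examples when $N=[W,W]$. It becomes true if $Q$ is required to act
trivially on $W/N$. We give a short proof of the corrected theorem, in
which every lower bound comes from one explicit chain, and we recover
their corollary in full. We also shorten the proof of their theorem on
contractible 2-complexes.
\end{abstract}

\section{Introduction}

For a virtually torsion-free group $G$, let $\vcd G$ be the common
cohomological dimension of its torsion-free subgroups of finite index.
Let $\gdbar G$ be the least dimension of a model for $\ebar G$, that is,
of a $G$-CW-complex with finite stabilizers in which every finite
subgroup has contractible fixed set. The Bredon cohomological dimension
$\cdbar G$ lies between the two, and
$\gdbar G\leq\max\{3,\cdbar G\}$~\cite{LM}. The following goes back to
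K.~S.~Brown~\cite[VIII.11]{Brown}.

\medskip\noindent
{\bf Brown's Question.} Is $\gdbar G$ equal to $\vcd G$? Failing that,
does $G$ act properly on some contractible complex of dimension $\vcd G$?

\medskip
The first part was answered negatively in~\cite{BLN} and~\cite{LN}.
Leary and Petrosyan~\cite{LP} answered the second part, and gave the
first groups with a cocompact $\ebar G$ for which $\cdbar G>\vcd G$.

Their construction is as follows. Let $L$ be a finite acyclic flag
complex of dimension $n\geq1$, and let $W=W_L$ be its right-angled
Coxeter group. Let a finite group $Q$ act on $L$ \emph{admissibly}, so
that an element preserving a simplex fixes it pointwise. Write $L^\sing$
for the set of points with non-trivial stabilizer in $Q$. Choose a
$Q$-invariant normal subgroup $N$ of finite index in $W$, and put
$G=N\rtimes Q$. The main theorem of Leary and Petrosyan
\cite[Theorem~1.1]{LP} asserts, for every such $N$, that
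\[
H^n(L,L^\sing)\neq0\quad\Longrightarrow\quad \cdbar G=n+1. \tag{$*$}
\]
It also contains a version for direct products and some statements about
$\vcd G$.

We cannot prove that theorem exactly as stated, because {\bf the
implication $(*)$ is false}; see Corollary~\ref{cor:false}. What $(*)$
overlooks is the action of $Q$ on $W/N$. To record this action, we define
\begin{quote}
$J$ to be the full subcomplex of $L$ on those vertices whose images in
$W/N$ are fixed by $Q$, and $J^\sing=J\cap L^\sing$.
\end{quote}
Thus $J=L$ exactly when $Q$ acts trivially on $W/N$, as it does for
$N=W$.

\begin{theorem}\label{thm:main}
For $i=1,\ldots,m$, take $L_i$, $n_i$, $W_i$, $Q_i$, $N_i$, $J_i$ and
$G_i$ as above. Put $\Gamma=G_1\times\cdots\times G_m$ and
$d=n_1+\cdots+n_m$.
\begin{enumerate}[\rm(a)]
\item The group $\Gamma$ is virtually torsion-free, it has a cocompact
model for $\ebar\Gamma$, and $\vcd\Gamma\leq d$.
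\item If $\bigotimes_i H^{n_i}(J_i,J_i^\sing)\neq0$, then
$\cdbar\Gamma=m+d$. In particular this holds if
$\bigotimes_i H^{n_i}(L_i,L_i^\sing)\neq0$ and each $Q_i$ acts trivially
on $W_i/N_i$.
\item Suppose that $\bigotimes_i H^{n_i}(L_i,L_i^\sing)\neq0$ and that,
for each $i$, either $L_i$ is a barycentric subdivision or $L_i^\sing$
is full in $L_i$. Then $\vcd\Gamma=d$.
\end{enumerate}
\end{theorem}

This is the whole of \cite[Theorem~1.1]{LP}, with the single change of
$J_i$ for $L_i$ in~(b). The argument of~\cite{LP} tacitly assumes that
$J_i=L_i$ (Remark~\ref{rem:gap}). For a class of actions containing both
examples in~\cite{LP}, the changed hypothesis is necessary as well as
sufficient. For $P\leq Q$, let $L^{\sing(P)}$ be the set of points with
non-trivial stabilizer in $P$.

\begin{theorem}\label{thm:converse}
Suppose that $Q$ permutes the $n$-simplices of $L$ freely, and that
$H^n(L,L^{\sing(P)})=0$ for every proper subgroup $P$ of $Q$. Then
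$\cdbar G=n+1$ if and only if $H^n(J,J^\sing)\neq0$.
\end{theorem}

\begin{corollary}\label{cor:false}
For each prime $q$ there is such an $L$ with $n=3$, $Q=\Z/q$ and
$H^3(L,L^\sing)\neq0$, for which $\cdbar([W,W]\rtimes Q)=3$. There is
also such an $L$ with $n=2$, $Q=A_5$ and $H^2(L,L^\sing)\neq0$, for
which $\cdbar(N\rtimes Q)=3$ if and only if $Q$ acts trivially on $W/N$.
\end{corollary}

The groups $\Lambda_m$ of \cite[Corollary~1.2]{LP} are built there from
commutator subgroups, and so do not have the dimension claimed for them.
A different choice of $N$ restores the statement. Here $\ell$ denotes
the largest number of terms in a chain of non-trivial finite subgroups.

\begin{corollary}\label{cor:gap}
For every $m\geq1$ there are virtually torsion-free groups $\Gamma_m$
and $\Lambda_m$, each having a cocompact classifying space for proper
actions, with
\[
\vcd\Gamma_m=2m,\quad\cdbar\Gamma_m=3m,\quad
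\vcd\Lambda_m=3m,\quad\cdbar\Lambda_m=4m,\quad\ell(\Lambda_m)=m.
\]
One can arrange that the finite subgroups of $\Lambda_m$ are all cyclic,
or that they are all elementary abelian $q$-groups for a given
prime~$q$.
\end{corollary}

The other principal result of~\cite{LP} needs no correction, and we
reprove it in the last section.

\begin{theorem}[{\cite[Theorem~1.3]{LP}}]\label{thm:weak}
Let $L$ be a finite acyclic flag 2-complex such that $\pi_1(L)$ has a
non-trivial finite-dimensional unitary representation. Then $W_L$ has a
cocompact 3-dimensional model for $\ebar W_L$ and
$\vcd W_L=\cdbar W_L=2$, but no contractible 2-dimensional
$W_L$-CW-complex is proper.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{LP} constructs special
Bredon coefficient modules and splits the relative chain complex of a
quotient of the Davis complex. It then bounds $\vcd$ by two further
arguments, one using Davis's computation of $H^*(W;\Z W)$, and treats
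products by relative and compactly supported K\"unneth formulae. We need
none of these steps. Proposition~\ref{prop:key} gives a lower bound by
taking the boundary of one infinite chain. Applied to the join of the
$L_i$ it gives~(b), and applied to a join of vertex links it gives both
cases of~(c).

Several ingredients are not new. The chain is an infinite version of the
signed sum of chambers in \cite[Lemma~3.8]{LP}. Lemma~\ref{lem:split} is
a special case of the formula of Degrijse and Mart\'\i nez-P\'erez
\cite[Theorem~1.1]{DMP}, for which we give a direct proof.
Lemma~\ref{lem:upper} comes from~\cite{BLN}, and the relation between
links and $\vcd W$ is known from Dranishnikov's work~\cite{Dran}. The
complexes in Section~\ref{sec:ex} are those of~\cite{LP}. Related
examples with $N=W$, which the correction does not affect, are treated
by Degrijse and Souto~\cite{DS} and by Petrosyan and
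Prytu{\l}a~\cite{PP}, using general formulae for $\cdbar$. The subgroup
$[W,W]$ also appears in the application to Brown's question
in~\cite{LP26}; we have not examined the consequences for that paper.

\section{Bredon dimension and top cells}

Let $X$ be a model for $\ebar G$. As $H$ ranges over the finite subgroups
of $G$, the cellular chain complexes $C_*(X^H)$ form a free resolution of
the constant module $\underline\Z$ over the orbit category. By
definition, $\cdbar G$ is the projective dimension of $\underline\Z$.
For torsion-free $G$ it is the usual $\cd G$.

We orient the cells of $X$ equivariantly, and call a cell \emph{free} if
its stabilizer is trivial. Write $c^*$ for the cochain that is $1$ on the
cell $c$ and $0$ on all others. We say that $c$ is \emph{removable} if
$c^*=\delta f$ for an integral cochain $f$ supported on finitely many
cells, all of them free.

\begin{lemma}\label{lem:split}
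Suppose that $X$ is cocompact and has dimension $n+1$.
\begin{enumerate}[\rm(i)]
\item If $\cdbar G\leq n$, then every free $(n+1)$-cell is removable.
\item If every $(n+1)$-cell is free and removable, then $\cdbar G\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cdbar G\leq n$ if and only if the injection at the top of the
resolution has projective cokernel, or equivalently splits. A splitting
is the same as a $\Z G$-homomorphism $r\colon C_n(X)\to C_{n+1}(X)$ with
$r\partial=1$ that takes $C_n(X^H)$ into $C_{n+1}(X^H)$ for each
finite~$H$.

(i) Given $r$ and a free $(n+1)$-cell $c$, let $f(e)$ be the coefficient
of $c$ in $r(e)$. Then $\delta f=c^*$. If $e$ is fixed by some $H\neq1$,
then $r(e)$ lies in $X^H$, so $f(e)=0$. For each $e$, only finitely many
translates $r(ge)=g\,r(e)$ involve $c$. There are finitely many orbits of
cells, so $f$ has finite support.

(ii) Let the $c_j$ represent the orbits of $(n+1)$-cells, with
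$c_j^*=\delta f_j$ as in the definition. The finite sum
\[
r(e)=\sum_j\sum_{g\in G}f_j(g^{-1}e)\,gc_j
\]
defines a $\Z G$-homomorphism with $r\partial=1$. It vanishes on
$C_n(X^H)$ for $H\neq1$.
\end{proof}

\section{Chains in the Davis complex}\label{sec:davis}

In this section $L$ is any finite flag complex of dimension $n\geq0$,
not necessarily acyclic, and $W$, $Q$, $N$, $J$ and $G$ are defined as in
the introduction. We count $\emptyset$ as a simplex and use augmented
chains on $L$. The stabilizer in $Q$ of a simplex $T$ is denoted by
$Q_T$. We begin with standard facts, for which see~\cite{Davis}.

The group $W$ is generated by the vertex set $S$ of $L$, subject to the
relations that each generator has order two and that adjacent generators
commute. For a full subcomplex $M$, the group $W_M$ is a subgroup of $W$.
The Coxeter group of a join is the direct product of those of its
factors.

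For each simplex $T$, let $\wh T$ be the face of $[0,1]^S$ on which
$x_s=0$ for all $s\notin T$. The \emph{chamber} $K$ is the union of the
cubes $\wh T$, and its \emph{mirrors} are the subcomplexes
$K_s=\{x\in K:x_s=1\}$. The Davis complex $\Sigma$ is obtained from
$W\times K$ by identifying $(w,x)$ with $(ws,x)$ for $x\in K_s$. It is a
locally finite CAT(0) cube complex of dimension $n+1$, and $W\rtimes Q$
acts on it by isometries, with $Q$ acting diagonally.

Every cell of $\Sigma$ is a $W$-translate of a face
$\wh T\cap\bigcap_{s\in U}K_s$ with $U\subseteq T$. Since $Q$ acts
admissibly, the stabilizer of this face is the finite group
$W_U\times Q_T$, which fixes it pointwise. A finite group of isometries
of $\Sigma$ has a non-empty convex fixed set \cite[II.2.8]{BH}. Hence
$\Sigma$ is a cocompact model for $\ebar G$. It also follows that every
finite subgroup of $W$ is conjugate into some $W_T\cong(\Z/2)^T$. So the
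commutator subgroup $W'=\ker(W\to(\Z/2)^S)$ is torsion-free.

We shall use two formulae. For $w\in W$, let $P_w$ be the stabilizer in
$Q$ of the coset $wN\in W/N$. The element $wqw^{-1}=w\,q(w)^{-1}\cdot q$
belongs to $G$ exactly when $q\in P_w$, so
\begin{equation}\label{eq:stab}
\operatorname{Stab}_G(w\wh T)=w(P_w\cap Q_T)w^{-1}.
\end{equation}
Next, give $\wh T$ the product orientation determined by an orientation
of $T$, and extend $T\mapsto\wh T$ linearly to chains. Each facet of
$\wh T$ is given by $x_s=0$ or by $x_s=1$ for some $s\in T$, so
\begin{equation}\label{eq:bdry}
\partial\wh z=-\wh{\partial z}+\sum_s b_s ,
\end{equation}
where $s$ runs over the vertices occurring in $z$ and $b_s$ is a chain in
$K_s$.

\begin{lemma}[\cite{BLN}]\label{lem:upper}
If $L$ is acyclic, then $\cd W'\leq n$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of all translates of mirrors, a complex of
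dimension~$n$. The cells outside $Y$ are the $w\wh T$. By
\eqref{eq:bdry}, $C_*(\Sigma,Y)$ is a direct sum of shifted copies of the
augmented chain complex of $L$, so it is exact. Thus $Y$ is acyclic, and
$W'$ acts freely on it.
\end{proof}

\begin{proposition}\label{prop:key}
Let $z$ be a non-zero $n$-chain in $J$ with coefficients in $\F_p$.
Suppose that $Q_T=1$ for each simplex $T$ of $z$, and that $Q_\tau\neq1$
for each simplex $\tau$ of $\partial z$. Then $\cdbar G=n+1$.
\end{proposition}

\begin{proof}
Let $\varepsilon\colon W\to\{\pm1\}$ send every generator to $-1$, and
consider the locally finite chain
\[
\zeta=\sum_{w\in W_J}\varepsilon(w)\,w\wh z .
\]
In \eqref{eq:bdry} each $s$ lies in $J$ and fixes $b_s$. The
contributions of $wb_s$ and $wsb_s$ to $\partial\zeta$ therefore cancel,
and
\[
\partial\zeta=-\sum_{w\in W_J}\varepsilon(w)\,w\,\wh{\partial z}.
\]
By the definition of $J$ we have $P_w=Q$ for $w\in W_J$. So
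\eqref{eq:stab} shows that $\partial\zeta$ involves no free cell, while
$c=\wh T$ is free for any simplex $T$ of $z$. If $c$ were removable, with
$c^*=\delta f$, we would have
\[
0\neq c^*(\zeta)=f(\partial\zeta)=0 .
\]
Lemma~\ref{lem:split}(i) now gives $\cdbar G>n$, and
$\cdbar G\leq\dim\Sigma=n+1$.
\end{proof}

Taking $Q=1$ and $N=W'$ gives a known special case.

\begin{corollary}\label{cor:cycle}
If $L$ carries a non-zero $n$-cycle over $\F_p$, then $\cd W'=n+1$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

Let $L=L_1*\cdots*L_m$, a flag complex of dimension $m+d-1$ on which
$Q=\prod Q_i$ acts admissibly. Then $W=\prod W_i$. For $N=\prod N_i$ we
have $N\rtimes Q=\Gamma$ and $J=J_1*\cdots*J_m$.

\begin{proof}[Proof of \rm(a)]
The Davis complex of $L$ is a cocompact model for $\ebar\Gamma$. The
group $\Gamma$ is commensurable with the torsion-free group
$W'=\prod W_i'$. Hence $\vcd\Gamma=\cd W'\leq\sum\cd W_i'\leq d$ by
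Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of \rm(b)]
The tensor product is a non-zero finitely generated abelian group, so it
has non-zero reduction modulo some prime $p$. Each factor then has a
non-zero homomorphism to $\F_p$. Since $\dim J_i\leq n_i$, this is a
non-zero functional on relative $n_i$-cochains that kills coboundaries.
In other words it is a non-zero $n_i$-chain $z_i$ in $J_i$ over $\F_p$,
having no simplex in $L_i^\sing$, whose boundary lies in $L_i^\sing$.

Put $z=z_1*\cdots*z_m$. The stabilizer of a join of simplices is the
product of their stabilizers, and
\[
\partial z=\sum_i\pm\,z_1*\cdots*\partial z_i*\cdots*z_m .
\]
So Proposition~\ref{prop:key} applies to $z$, and gives
$\cdbar\Gamma=m+d$.
\end{proof}

\begin{proof}[Proof of \rm(c)]
Choose $p$ and the $z_i$ as in~(b), with $L_i$ in place of $J_i$. We
claim that $L_i$ has a vertex $v$ whose link $M_i$ carries a non-zero
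$(n_i-1)$-cycle $y_i$ over $\F_p$.

If $L_i$ is a barycentric subdivision, take the barycentre of an
$n_i$-cell; its link is an $(n_i-1)$-sphere. If $L_i^\sing$ is full, then
any simplex of $z_i$ has a vertex $v\notin L_i^\sing$. Write the part of
$z_i$ that involves $v$ as $v*y_i$, so that $y_i\neq0$. The part of
$\partial z_i$ that involves $v$ is $-v*\partial y_i$, and this vanishes
because $\partial z_i$ lies in $L_i^\sing$. The claim follows.

Links in a flag complex are full. Thus $M=M_1*\cdots*M_m$ is a full
subcomplex of $L$ of dimension $d-1$, and it carries the non-zero
$(d-1)$-cycle $y_1*\cdots*y_m$. By Corollary~\ref{cor:cycle},
$\vcd\Gamma=\cd W'\geq\cd W_M'=d$.
\end{proof}

\begin{remark}\label{rem:gap}\rm
In \cite[Section~4]{LP} it is asserted that the stabilizer in $G$ of the
vertex $wW_T$ of the Davis complex maps onto $Q_T$, for every $w$. This
is true in $W\rtimes Q$, and it remains true in $G$ when $Q$ acts
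trivially on $W/N$. In general, \eqref{eq:stab} shows that the image for
$T=\emptyset$ is only $P_w$. For instance, if $N=W'$, $Q$ has prime order
and $s$ is a vertex of $L$ moved by $Q$, then $P_s=1$.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}

One implication is Theorem~\ref{thm:main}(b). For the other, assume that
$H^n(J,J^\sing)=0$. The $(n+1)$-cells of $\Sigma$ are the $w\wh T$ with
$T$ an $n$-simplex. They are all free, since $Q_T=1$. By
Lemma~\ref{lem:split}(ii) it suffices to show that they are removable.

For a cochain $\phi$ on $L$, let $\phi_w$ be the cochain on $\Sigma$ that
takes the value $\phi(\tau)$ on each $w\wh\tau$ and vanishes on all other
cells. By \eqref{eq:bdry}, $\delta(\phi_w)=-(\delta\phi)_w$. By
\eqref{eq:stab}, $\phi_w$ is supported on free cells whenever $\phi$
vanishes on $L^{\sing(P_w)}$.

\medskip\noindent
{\bf Case 1: $P_w\neq Q$.} Since $H^n(L,L^{\sing(P_w)})=0$, we can write
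$T^*=\delta\phi$ with $\phi$ vanishing on $L^{\sing(P_w)}$. Then
$(w\wh T)^*=-\delta(\phi_w)$, so $w\wh T$ is removable.

\medskip\noindent
{\bf Case 2: $P_w=Q$ and $T$ has a vertex $s\notin J$.} The $Q$-fixed
elements of $W/N$ form a subgroup that contains $wN$ but not $sN$. Hence
$s\notin N$ and $P_{ws}\neq Q$. The $n$-cell $e=w(\wh T\cap K_s)$ has
stabilizer $G\cap w\langle s\rangle w^{-1}=1$, and it is a face of
exactly two $(n+1)$-cells:
\[
\delta e^*=\pm(w\wh T)^*\pm(ws\wh T)^* .
\]
The cell $ws\wh T$ is removable by Case~1, and therefore so is $w\wh T$.

\medskip\noindent
{\bf Case 3: $P_w=Q$ and $T$ lies in $J$.} Since $H^n(J,J^\sing)=0$,
there is a cochain $\phi$ on $J$, vanishing on $J^\sing$, whose
coboundary in $J$ is $T^*$. Extend $\phi$ by zero to $L$. Then
$\delta\phi-T^*$ is supported on $n$-simplices not in $J$. Thus
$(w\wh T)^*$ differs from $-\delta(\phi_w)$ by a finite combination of
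duals of cells from Case~2, and $w\wh T$ is removable.\qed

\section{Examples}\label{sec:ex}

The two complexes below, taken from \cite[Section~5]{LP}, establish
Corollaries \ref{cor:false} and~\ref{cor:gap}.

\medskip\noindent
{\bf Example 1.} Let $p\neq q$ be primes and let $Q=\langle g\rangle$
have order $q$. Let $B$ be a circle with a 2-cell attached by degree $p$,
with $Q$ acting trivially. Attach a free orbit of 2-cells to the circle,
each by degree one. The result is simply connected. Reading off the
coefficients of the new cells identifies its second homology with the
ideal $I\subset\Z Q$ of elements whose augmentation is divisible by $p$.

The ideal $I$ has index $p$ and contains $a=1+g+\cdots+g^{p-1}$. If
$\omega$ is a primitive $p$th root of unity, then
$\Z Q/(a)\cong\Z[\omega]/(\omega^q-1)$ has order $p$. So $a$ generates
$I$, and it does so freely because the index is finite. By the Hurewicz
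theorem we can attach a free orbit of 3-cells along $a$ and its
translates, and obtain an acyclic complex.

Triangulate $B$ and choose all attaching maps to be simplicial. Each
free orbit of cells can then be triangulated equivariantly, using
simplicial mapping cylinders \cite[Section~2.C]{Hatcher}. Let $L$ be the
barycentric subdivision of the result. It is an acyclic flag 3-complex
with an admissible action, $L^\sing=B$, and
\[
H^3(L,L^\sing)\cong H^2(B)\cong\Z/p .
\]

Theorem~\ref{thm:converse} applies to $L$: the set $B$ contains no
3-simplex, the only proper subgroup of $Q$ is trivial, and $H^3(L)=0$.
For $N=W'$ the quotient $W/N$ is the permutation module $(\Z/2)^S$, so
$J=B=J^\sing$. Hence $\cdbar(W'\rtimes Q)\leq3$. Equality holds because
$\vcd(W'\rtimes Q)=3$ by Theorem~\ref{thm:main}(c). This contradicts
$(*)$, and proves the first half of Corollary~\ref{cor:false}.

Now take $N$ to be the kernel of the standard colouring homomorphism
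$W\to(\Z/2)^4$, which sends the barycentre of a $k$-simplex to the $k$th
basis vector for $0\leq k\leq3$. This homomorphism is injective on every
$W_T$, so $N$ is torsion-free. It is $Q$-invariant, so $Q$ acts trivially
on $W/N$. Given primes $q_1,\ldots,q_m$, choose one prime $p$ different
from all of them, and let $\Lambda_m$ be the product of the resulting
groups $N_i\rtimes\Z/q_i$. Theorem~\ref{thm:main} gives
$\vcd\Lambda_m=3m$ and $\cdbar\Lambda_m=4m$. Every finite subgroup of
$\Lambda_m$ embeds in its subgroup $\prod\Z/q_i$, so $\ell(\Lambda_m)=m$.
The two variants in Corollary~\ref{cor:gap} come from taking the $q_i$
all distinct or all equal.

\medskip\noindent
{\bf Example 2.} The 2-skeleton of the Poincar\'e homology sphere is an
acyclic complex with an action of $Q=A_5$ \cite[I.8]{Bredon}. It consists
of the complete graph on five vertices and six pentagons, one for each
inverse pair in a conjugacy class of 5-cycles. Let $L$ be its barycentric
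subdivision.

The stabilizer of a pentagon is its full dihedral group, so $Q$ permutes
the 60 triangles of $L$ freely and transitively. Each edge of $L$ is
fixed by a reflection of a pentagon or by a 3-cycle. Thus $L^\sing$ is
the 1-skeleton and $H^2(L,L^\sing)\cong\Z^{60}$. By
Theorem~\ref{thm:main}, $\Gamma_m=(W\rtimes A_5)^m$ has the properties
stated in Corollary~\ref{cor:gap}.

Every proper subgroup $H$ of $A_5$ is soluble, and so $L^H$ is acyclic;
compare~\cite{CD} and \cite[Proposition~6.2]{LP}. Indeed, subcomplexes of
an acyclic 2-complex have free abelian homology. Smith theory therefore
gives the claim for groups of prime order, and one inducts along a
composition series.

For $1<P<Q$, the set $L^{\sing(P)}$ is the union of the $L^H$ with
$1\neq H\leq P$. All intersections of these sets are of the same form, so
the union is acyclic by Mayer--Vietoris. Hence $H^2(L,L^{\sing(P)})=0$,
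as is also the case for $P=1$, and Theorem~\ref{thm:converse} applies. It
shows that $\cdbar G=3$ if and only if $J$ contains a triangle. As $J$ is
$Q$-invariant, this happens if and only if $J=L$. The proof of
Corollary~\ref{cor:false} is complete.

\section{Contractible 2-complexes}

We keep the strategy of \cite[Section~6]{LP}, but work modulo~2. This
removes the need for integral acyclicity of fixed sets, and we also avoid
the plus construction and the auxiliary complexes used there. The
translation between pairs of 2-complexes and systems of equations is
standard~\cite{Howie}.

As in~\cite{LP}, we use the theorem of Gerstenhaber and
Rothaus~\cite{GR}: \emph{a system of $k$ word equations in $k$ unknowns,
with constants in a unitary group $U(r)$, has a solution in $U(r)$ if its
matrix of exponent sums has non-zero determinant.}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The Davis complex is the required 3-dimensional model, and
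$\cdbar W\leq2$ by Theorem~\ref{thm:converse} with $Q=1$ and $N=W$. A
shortest essential edge loop in $L$ is a circle forming a full
subcomplex, so $\vcd W\geq2$ by Corollary~\ref{cor:cycle}.

Suppose that $X$ is a contractible proper $W$-CW-complex of
dimension~2, and put $Y=\bigcup_{s\in S}X^s$. If a non-empty set
$T\subseteq S$ is not a simplex, then it generates an infinite group, and
$\bigcap_{s\in T}X^s$ is empty. If $T$ is a simplex, then $W_T$ is a
finite 2-group, and this intersection is $\F_2$-acyclic by Smith theory
\cite[VII.10]{Brown}. The mirrors intersect in the same pattern, with
contractible non-empty intersections. Indeed $\bigcup K_s$ is
homeomorphic to $L$, with $K_s$ corresponding to the star of $s$ in the
barycentric subdivision.

Compose a $W$-map $X\to\Sigma$ with the projection $\Sigma\to K$. The
composite takes $X^s$ into $K_s$, because $s$ is conjugate into $W_U$
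only if $s\in U$. We obtain a map $\phi\colon Y\to L$, which is an
$\F_2$-homology isomorphism by Mayer--Vietoris. It is also surjective on
fundamental groups. To see this, take an edge loop with vertices
$s_0,\ldots,s_k=s_0$. Since the $X^{s_i}$ are connected and consecutive
ones meet, some loop in $Y$ runs through them in turn, and its image is
homotopic to the given loop. Therefore $\pi_1(Y)$ has a non-trivial
representation $\rho$ in some $U(r)$, and
$H_2(X,Y;\F_2)\cong H_1(Y;\F_2)=0$.

After collapsing a forest we may assume that every vertex of $X$ lies
in $Y$. Then $\pi_1(X)$ is obtained from $\pi_1(Y)$ by adding a generator
for each 1-cell outside $Y$ and a relator for each 2-cell outside $Y$.
The exponent-sum vectors of the relators are the boundaries of the
2-cells in $C_*(X,Y)$. They are linearly independent modulo~2, because
$H_2(X,Y;\F_2)=0$ and there are no 3-cells.

Apply $\rho$ to the constants, and regard the relators as equations over
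$U(r)$. Any $k$ of them have an odd $k\times k$ minor. Setting the other
unknowns equal to $1$, we can solve these $k$ equations by the
Gerstenhaber--Rothaus theorem. A product of copies of $U(r)$ is compact,
so all the equations have a common solution. Thus $\rho$ factors through
$\pi_1(X)=1$, a contradiction.
\end{proof}

\begin{remark}\rm
The preprint~\cite{OpenAI} announces that every finite non-singular
system of equations over any group can be solved in a larger group. We
have not used this. If it is granted, the last paragraph shows instead
that $\pi_1(Y)\to\pi_1(X)$ is injective, and Theorem~\ref{thm:weak} then
holds whenever $\pi_1(L)\neq1$.
\end{remark}

\end{document}
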